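# An exact baseline for information flow in finite flocks with topological interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the topological Vicsek model show a plateau of about 0.72 bits in the long-term global transfer entropy. It begins near noise $\eta=\pi$, wherever the phase transition lies. We derive the curve behind this plateau,

$$B(\eta)=\tfrac12-2\left(1-\frac{\pi}{\eta}\right)_+^2\ \text{nats},$$

which equals $1/(2\ln2)=0.7213\ldots$ bits exactly when $\eta\le\pi$. We prove that, as the number $k$ of neighbours grows, $B$ is the sharp lower bound on information flow over all flock sizes, speeds, states and observation times. It is attained by disordered flocks of separate fragments. It is also attained by ordered flocks of fixed density and speed, over times stretched-exponential in $k$. In both cases we obtain the mutual information as well. Finally, we show that at fixed $k$ the low-noise value is not universal: for fast flocks with $k=6$ it is below 0.692 bits in the smallest flock and above 0.718 bits in large ones.

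## 1 Introduction

A bird in a flock steers by watching a few others. Its next heading is therefore easier to predict for an observer who sees the flock than for one who sees only the bird. Global Transfer Entropy (GTE) [1] measures this advantage, while Mutual Information (MI) measures what two simultaneous headings reveal about each other.

Barnett, Brown and Bossomaier studied both quantities in the Vicsek model [2]. Over long observation times, they found that MI diverges at low noise [3] and that GTE approaches about 0.72 bits [4]. A Gaussian approximation gave 0.7546 bits [4]. They then turned to the topological Vicsek model (TVM), in which each particle follows its $k$ nearest neighbours, as starlings do [5]. There the plateau extends up to $\eta\approx\pi$, even into the disordered phase, and they proposed a baseline of information flow that depends on noise but not on phase [6]. The evidence was numerical. Later work on a non-reciprocal variant computes a pairwise "influence" analytically, but still estimates transfer entropy from simulations [7].

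Rigorous work on Vicsek-type models has addressed other questions. It covers consensus without noise [8], switching between order and disorder [9], small-noise synchronisation in a linearised metric model [10], and mean-field limits with topological interactions [11, 12]. We know of no earlier proof of the plateau, its height or its endpoint.

Here we identify the baseline and prove that it is sharp. The underlying observation is that a particle whose local consensus is steady turns by the difference of two independent uniform variables. This difference is triangular, has exactly half a nat more entropy than the noise, and first wraps around the circle at $\eta=\pi$. The work lies in showing that no state of the flock can do appreciably worse, and that a moving flock keeps its consensus steady.

## 2 The topological Vicsek model

We use the model of [6]. There are $N$ particles on a square torus of side $L$, with density $\rho=N/L^2$ and speed $v$. The neighbourhood $\mathcal N_i(t)$ consists of the $k$ particles nearest to $i$, including $i$, with ties broken by label and $2\le k\le N$. With $e(\theta)=(\cos\theta,\sin\theta)$, the updates are

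$$x_i(t+1)=x_i(t)+v\,e(\theta_i(t)),\qquad \theta_i(t+1)=\varphi_i(t)+\omega_i(t),\qquad \varphi_i(t)=\arg\sum_{j\in\mathcal N_i(t)}e^{\mathrm i\theta_j(t)}. \tag{1}$$

The $\omega_i(t)$ are independent and uniform on $[-\eta/2,\eta/2]$, where $0<\eta<2\pi$. We write $\Omega$ for one such variable and put $\sigma=\mathbb E e^{\mathrm i\Omega}=\sin(\eta/2)/(\eta/2)$. The sum in (1) is almost surely nonzero for $t\ge1$, and any convention may be used at $t=0$. The order parameter is $M=|N^{-1}\sum_je^{\mathrm i\theta_j}|$. The matrix $A(t)$ has entries $1/k$ for $j\in\mathcal N_i(t)$ and zero otherwise.

Let $\mathcal F_t$ be generated by the initial state and the noises at times before $t$. It determines $\varphi(t)$, $x(t+1)$ and $A(t+1)$. This gives a property that we use throughout.

**(P)** Given $\mathcal F_{t-1}$, the neighbourhoods at time $t$ are fixed, and the headings $\theta_j(t)$ are independent and uniform on arcs of length $\eta$.

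## 3 Information Theoretic Quantities

We write $\mathbf H$ for entropy, in nats unless bits are stated, and $[\cdot]$ for reduction to $(-\pi,\pi]$. Statistics are pooled over realisations and over a time $t$ uniform on $\{1,\dots,T\}$. The long-term GTE and MI of [6] are

$$\mathcal T=\mathbf H\big([\theta_I(t+1)-\theta_I(t)]\big)-\log\eta,\qquad \mathcal I=\log2\pi-\mathbf H\big([\theta_I(t)-\theta_J(t)]\big).$$

In $\mathcal T$ the index $I$ is uniform. In $\mathcal I$, $(I,J)$ is a pair of distinct neighbours, sampled by any rule that depends only on the positions at time $t$. These are the quantities plotted as long-term limits in [6], where they are obtained from the general definitions by assuming rotational symmetry. We study them directly and do not need that assumption.

The turn of a particle is $X+\omega_I(t)$, where

$$X=\varphi_I(t)-\theta_I(t)$$

is independent of $\omega_I(t)$. We need two facts about such sums. The first is a circular rearrangement inequality in the spirit of [13].

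**Lemma 1.** *Let $X$ be an angle independent of $\Omega$, with density at most $1/(\alpha\eta)$, where $0<\alpha\le1$. Then*

$$\mathbf H(X+\Omega)-\log\eta\ge\alpha B(\eta).$$

*Equality holds if $X$ is uniform on an arc of length $\alpha\eta$ and either $\alpha=1$ or $\eta\le\pi$.*

*Proof.* The density of $X+\Omega$ is $P/\eta$, where $P(x)$ is the probability that $X$ lies within $\eta/2$ of $x$. Thus $\int P=\eta$, $|P'|\le1/(\alpha\eta)$, and

$$\beta:=\Big(1-\frac{2\pi-\eta}{\alpha\eta}\Big)_+\le P\le1 .$$

The quantity to be bounded is $\eta^{-1}\int\psi(P)$, where $\psi(s)=-s\log s$.

Let $P_*$ correspond to a uniform $X$ on an arc of length $\alpha\eta$. It has two linear ramps from $\beta$ to $1$, a flat top at height $1$, and a flat bottom at height $\beta$. When $\beta>0$ the bottom has length $\alpha\beta\eta$. Hence

$$\frac1\eta\int\psi(P_*)=2\alpha\int_\beta^1\psi+\alpha\beta\,\psi(\beta)=\frac\alpha2(1-\beta^2).$$

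Since $\beta\le(2-2\pi/\eta)_+$, this is at least $\alpha B(\eta)$, with equality in the stated cases.

Now let $\mu(s)$ and $\mu_*(s)$ be the lengths of $\{P>s\}$ and $\{P_*>s\}$. Below $\min P$ we have $\mu=2\pi\ge\mu_*$, and above $\max P$ we have $\mu=0\le\mu_*$. In between, $\mu_*$ decreases at rate $2\alpha\eta$. There $\mu$ decreases at least as fast, because $P$ crosses each level twice. So $\mu-\mu_*$ has integral zero and changes sign at most once, from positive to negative. As $\psi'$ is decreasing,

$$\int\psi(P)-\int\psi(P_*)=\int_0^1\psi'\,(\mu-\mu_*)\ge0. \qquad\square$$

The second fact is a uniform-noise analogue of the Wasserstein continuity of entropy [14]. Its proof uses the classical dithering argument from quantisation theory. Define the increasing function

$$g(\epsilon)=(1+\epsilon)\log(1+\epsilon)-\epsilon\log\epsilon+\epsilon\log2,$$

which is $O(\epsilon\log(1/\epsilon))$ near zero. An integer variable $K$ satisfies $\mathbf H(K)\le g(\mathbb E|K|)$. Indeed, the geometric law maximises the entropy of $|K|$ at a given mean, and the sign costs at most $\mathbb E|K|\log2$.

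**Lemma 2.** *If the pair of angles $(X,\tilde X)$ is independent of $\Omega$, then*

$$|\mathbf H(X+\Omega)-\mathbf H(\tilde X+\Omega)|\le g\big(\mathbb E|[X-\tilde X]|/\eta\big).$$

*Proof.* Write $\Omega+[X-\tilde X]=\tilde\Omega+K\eta$, with $K$ an integer and $\tilde\Omega\in[-\eta/2,\eta/2)$. Given $(X,\tilde X)$, the variable $\tilde\Omega$ is uniform and $|K|$ has mean $|[X-\tilde X]|/\eta$. Therefore

$$\mathbf H(X+\Omega)\le\mathbf H(\tilde X+\tilde\Omega\mid K)+\mathbf H(K)\le\mathbf H(\tilde X+\Omega)+g(\mathbb E|K|).$$

Exchanging $X$ and $\tilde X$ finishes the proof. $\square$

Since $X=\varphi_I(t)-\varphi_I(t-1)-\omega_I(t-1)$, we may take $\tilde X=-\omega_I(t-1)$. The same comparison applies to the MI. With the equality case of Lemma 1, every flock therefore satisfies

$$|\mathcal T-B(\eta)|\le g\big(\mathbb E|[\varphi_I(t)-\varphi_I(t-1)]|/\eta\big), \tag{2}$$

$$\Big|\mathcal I-\log\frac{2\pi}\eta+B(\eta)\Big|\le g\big(\mathbb E|[\varphi_I(t-1)-\varphi_J(t-1)]|/\eta\big). \tag{3}$$

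Any departure of the GTE from $B$ thus requires the local consensus itself to turn.

## 4 Results

We begin with bounds that hold in every state, including any steady state. Let $S=\sum_{j\in\mathcal N_I(t)\setminus\{I\}}e^{\mathrm i\theta_j(t)}$ and $R=|S|$.

**Theorem 1.** *For all $N,k,L,v,\eta,T$ and every initial distribution:*

- *(a) $\mathcal T\ge B(\eta)\,\mathbb E\big[\frac R{1+R}\mathbf 1_{R\ge1}\big]$.*
- *(b) $\mathcal T\ge\big(1-\frac{4+\log s}{s}\big)B(\eta)$, whenever $s:=\sqrt{(k-1)(1-\sigma^2)/2}\ge1$.*
- *(c) $\mathcal T\ge B(\eta)/(2k)$ if $k$ is even.*
- *(d) $\mathcal I\le\log(2\pi/\eta)-B(\eta)$.*

Part (b) is the phase-independent baseline. Part (c) applies at the parameters of [6]. It shows that with $k=6$ the GTE exceeds 0.06 bits for every $\eta\le\pi$, so it cannot vanish at low noise.

*Proof.* Conditioning does not increase entropy, so we condition on $t$, on $I=i$ and on $\mathcal F_{t-1}$, and use (P).

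(a) Condition also on the other headings. Then $X=\arg(1+z)$ with $z=Se^{-\mathrm i\theta_i}$. If $R\ge1$, this is almost everywhere a one-to-one function of $\theta_i$, and

$$-\frac{dX}{d\theta_i}=1-\operatorname{Re}\frac1{1+z}\ge\frac R{1+R}.$$

Lemma 1 applies with $\alpha=R/(1+R)$. If $R<1$, we use $\mathbf H(X+\Omega)\ge\log\eta$.

(b) The sum $S$ has $k-1$ independent terms and total variance $2s^2$. Its real or its imaginary part therefore has variance at least $s^2$, with centred terms bounded by 2. The Berry–Esseen inequality, with constant $0.56$ [15], gives $\Pr(R\le r)\le(0.8r+2.24)/s$. Consequently

$$1-\mathbb E\Big[\frac{R}{1+R}\mathbf 1_{R\ge1}\Big]\le\mathbb E\min(1,R^{-1})=\int_1^\infty\frac{\Pr(R\le r)}{r^2}\,dr\le\frac{0.8\log s+3.24}s .$$

Now apply (a).

(c) Let $Z=S+e^{\mathrm i\theta_i}$ and $\gamma_j=\partial\varphi_i/\partial\theta_j=\cos(\theta_j-\varphi_i)/|Z|$. Write $\sin(\theta_j-\varphi_i)=\epsilon_j(1-d_j)$, with $\epsilon_j=\pm1$ and $d_j\in[0,1]$. These sines sum to zero over the neighbourhood, so $\sum\epsilon_jd_j=\sum\epsilon_j$, which is an even integer.

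If this integer is zero, then $d_i\le\sum_{j\ne i}d_j$. Otherwise $\sum d_j\ge2$, and the same inequality follows. The function $\sqrt{d(2-d)}$, extended by $1$ for $d\ge1$, is nondecreasing and subadditive. Hence $|\gamma_i|\le\sum_{j\ne i}|\gamma_j|$, and

$$\sum_j|\partial_jX|=|1-\gamma_i|+\sum_{j\ne i}|\gamma_j|\ge1 .$$

As one heading varies, $Ze^{-\mathrm i\theta_i}$ moves on a circle, which meets any ray at most twice. For a set $E$ of angles, a change of variables in each coordinate gives

$$\Pr(X\in E)\le\sum_j\mathbb E\big[\mathbf 1_E(X)|\partial_jX|\big]\le2k|E|/\eta .$$

Lemma 1 applies with $\alpha=1/(2k)$.

(d) Given $t$, $\mathcal F_{t-1}$ and the pair, $\theta_I(t)-\theta_J(t)$ is a constant plus the difference of two independent noises. Its entropy is $\log\eta+B(\eta)$. $\square$

### 4.1 Fragmentation

At low noise the TVM is seen to break into small groups [6]. Call a flock *fragmented* if, at times $0,\dots,T$, it consists of fixed groups of $k$ particles, each group being the neighbourhood of all its members. This always holds if $N=k$. It also holds if the groups start with diameters at most $d$ and separations greater than $d+4vT$.

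**Proposition 2.** *A fragmented flock satisfies*

$$|\mathcal T-B(\eta)|\le g\Big(\frac1{\sigma\sqrt k}\Big),\qquad \mathcal I=\log\frac{2\pi}\eta-B(\eta).$$

*Proof.* The members of a group share a consensus, so the right side of (3) vanishes. That consensus turns by $\arg W$, where $W$ is the mean of $k$ independent copies of $e^{\mathrm i\Omega}$. We have $|\arg W|\le\pi|W-\sigma|/\sigma$ and $\mathbb E|W-\sigma|^2=(1-\sigma^2)/k\le\eta^2/(12k)$. Since $\pi<\sqrt{12}$, the claim follows from (2). $\square$

Combining this with Theorem 1(b) gives, for every $\eta$,

$$\lim_{k\to\infty}\ \inf\mathcal T=B(\eta),$$

where the infimum is over all sizes, densities, speeds, initial distributions and windows.

If the groups start with independent, uniformly random orientations, then $\mathbb EM^2\le k/N$. The baseline is therefore attained by flocks with arbitrarily little global order.

### 4.2 Ordered flocks

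We next treat an extended flock whose neighbourhoods are free to change. Density and speed stay fixed as the flock grows, as in [6].

**Theorem 3.** *There is an absolute constant $a>0$ with the following property. Fix $\rho,v>0$ and $\eta\in(0,2\pi)$. Start from independent uniform positions and a common heading. For all sufficiently large $k$, all $k\le N\le k^{1+a}$ and all $T\le\exp(k^a)$,*

$$|\mathcal T-B(\eta)|\le k^{-2/5},\qquad\Big|\mathcal I-\log\frac{2\pi}\eta+B(\eta)\Big|\le k^{-2/5}.$$

*Moreover, with probability at least $1-\exp(-k^{1/20})$, at each time up to $T$ all consensus headings lie within $k^{-2/5}$ of one another.*

Evenly spread particles stay aligned, and aligned particles stay evenly spread because noise mixes their positions. The difficulty is that heading fluctuations of size $k^{-1/2}$ could build density variations as fast as the noise removes them. We show that these fluctuations cancel over time.

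*Proof.* Rescale the torus to side 1, so that the step length is $u=v\sqrt{\rho/N}$. Put

$$\Lambda=N/k,\qquad\delta=k^{-9/20},\qquad\tau=\lfloor k^{1/4}\rfloor,\qquad\varepsilon=k^{-7/100}.$$

The letter $c$ denotes positive constants depending at most on $\eta,\rho,v$. The letter $C$, and the constants implicit in $O(\cdot)$, are bounded by $c$ times an absolute power of $\Lambda$. Finitely many of them occur, so we may choose $a\le1/20$ such that all are at most $k^{1/1000}$ for large $k$. We write $\operatorname{osc}y=\max_jy_j-\min_jy_j$.

**Step 1: even configurations contract.** Let $m_0=\lceil10\sqrt\Lambda\rceil$ and $m=c_0m_0^5$, where $c_0$ is a large absolute integer. Call the positions *even* if each square of the $m\times m$ grid contains between $(1-1/m)N/m^2$ and $(1+1/m)N/m^2$ particles. We claim that matrices of even configurations satisfy

$$\operatorname{osc}(A_n\cdots A_1y)\le Ce^{-n/C}\operatorname{osc}y. \tag{4}$$

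In an even configuration, the fraction of particles in any disc differs from its area by at most $c/m$. Every neighbourhood disc therefore has area at most $k/N+c/m$. It follows that each particle belongs to at most $k+cN/m$ neighbourhoods, so the column sums of $A$ are at most $1+c\Lambda/m$.

Call the squares of the $m_0\times m_0$ grid *cells*. Each contains at least $k/242$ particles. A disc of radius $\sqrt5/m_0$ meets at most 49 cells, and so contains at most $98N/m_0^2<k$ particles. Hence $\mathcal N_i$ includes the cell of $i$ and the four adjacent cells.

Let $V_i=(2k^2)^{-1}\sum_{j,l\in\mathcal N_i}(y_j-y_l)^2$. The mean of $(y_j-y_l)^2$, with $j$ in the cell of $i$ and $l$ in the same or an adjacent cell, is at most $cV_i$. Join any two cells by a path of at most $m_0$ steps and choose a uniform particle in each cell on it. Cauchy–Schwarz along the path gives

$$\operatorname{Var}y\le c\,m_0^3\,N^{-1}\sum_iV_i,$$

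where Var is the empirical variance. For $y$ of mean zero, the identity $(Ay)_i^2=\sum_jA_{ij}y_j^2-V_i$ now yields

$$\operatorname{Var}(Ay)\le\Big(1+\frac{c\Lambda}m-\frac1{cm_0^3}\Big)\operatorname{Var}y\le\Big(1-\frac1C\Big)\operatorname{Var}y$$

when $c_0$ is large. Also $\operatorname{osc}(Ay)\le2\sqrt{\Lambda\operatorname{Var}y}$ and $\operatorname{Var}y\le(\operatorname{osc}y)^2$. This proves (4).

**Step 2: Fourier modes.** For $q\in\mathbb Z^2$ with $0<|q|\le k^{1/3}$, define

$$f_q(t)=\frac1N\sum_je^{2\pi\mathrm i\,q\cdot x_j(t)},\qquad\lambda_q(\phi)=\mathbb E\,e^{2\pi\mathrm i\,u\,q\cdot e(\phi+\Omega)} .$$

The Erdős–Turán–Koksma inequality [16] bounds the discrepancy over rectangles by $c\big(Q^{-1}+\sum_{0<|q|_\infty\le Q}|f_q|\big)$. So there is $Q_0\le C$ such that evenness follows from $|f_q|\le1/C$ for all $0<|q|\le Q_0$.

Since $u|q|$ is small and $e(\Omega)$ has nonsingular covariance, $1-|\lambda_q|$ lies between two constant multiples of $u^2|q|^2$. Also $|\lambda_q'|,|\lambda_q''|\le cu|q|$.

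Put $y_j(s)=[\varphi_j(s)-\varphi_1(s)]$. By (1),

$$f_q(s+2)=\lambda_q(\varphi_1(s))f_q(s+1)+d_q(s)+\nu_q(s),$$

where $\nu_q(s)=f_q(s+2)-\mathbb E[f_q(s+2)\mid\mathcal F_s]$ and

$$d_q(s)=\frac1N\sum_je^{2\pi\mathrm i\,q\cdot x_j(s+1)}\big(\lambda_q(\varphi_j(s))-\lambda_q(\varphi_1(s))\big).$$

Let $\Pi_q(t,s)=\prod_{r=t}^s\lambda_q(\varphi_1(r))$ and $n_q=\lceil(u|q|)^{-2}\rceil$. For $1\le n\le n_q$,

$$f_q(t+n+1)=\Pi_q(t,t+n-1)\Big(f_q(t+1)+\sum_{s=t}^{t+n-1}\frac{d_q(s)+\nu_q(s)}{\Pi_q(t,s)}\Big). \tag{5}$$

In this range $c\le|\Pi_q|\le1$, and a full block of $n_q$ steps has $|\Pi_q|\le1-c$.

**Step 3: the good event.** Put $\xi_i(s)=(\sigma k)^{-1}\sum_{j\in\mathcal N_i(s+1)}\sin\omega_j(s)$. We require the following for all $i$, all $q$ as above, all $0\le t\le T$ and all $n\le n_q$:

- **(E1)** $|f_q(1)|\le\delta$.
- **(E2)** $\big|k^{-1}\sum_{j\in\mathcal N_i(t+1)}h_j(e^{\mathrm i\omega_j(t)}-\sigma)\big|\le\delta\|h\|_\infty$, for both $h\equiv1$ and $h=y(t)$.
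- **(E3)** $\big|\sum_{s=t}^{t+\tau-1}\xi_i(s)\big|\le\delta\sqrt\tau$.
- **(E4)** $\big|\sum_{s=t}^{t+n-1}\nu_q(s)/\Pi_q(t,s)\big|\le\delta$.

The positions $x(1)$ are independent and uniform. By (P), the sums in (E2)–(E4) are martingales when the noises are revealed one at a time. In (E4) there are $Nn$ increments, each at most $cu|q|/N$. The Azuma–Hoeffding inequality bounds each failure probability by $4\exp(-k\delta^2/C)=4\exp(-k^{1/10}/C)$. By a union bound, all the requirements hold with probability at least $1-\exp(-k^{1/20})$.

We work on this event from now on. By (E1), $x(1)$ is even. Assume that $x(1),\dots,x(t_*+1)$ are even, with $t_*\le T$. We show that $x(t_*+2)$ is even.

**Step 4: alignment.** Expand $e^{\mathrm i(y_j+\omega_j)}$ in $y_j$ and use (E2). While $\|y(s)\|_\infty$ is small,

$$[\varphi_i(s+1)-\varphi_1(s)]=(A(s+1)y(s))_i+\xi_i(s)+O\big((\|y(s)\|_\infty+\delta)^2\big). \tag{6}$$

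We have $y(0)=0$ and $|\xi_i|\le\delta/\sigma$. Induction using (4) therefore gives

$$\|y(s)\|_\infty\le C\delta,\qquad|[\varphi_i(s)-\varphi_i(s-1)]|\le C\delta\qquad(1\le s\le t_*+1), \tag{7}$$

with $C$ independent of $t_*$.

**Step 5: neighbourhoods change slowly.** By (7), $|d_q|\le Cu|q|\delta$. Iterating (5) over blocks, with (E1) and (E4), gives

$$|f_q(t)|\le C\big(n_qu|q|\delta+\delta\big)\le Ck^{1/20}/|q|\qquad(1\le t\le t_*+2).$$

This does not give evenness, but it limits the number of particles in a thin shell.

Let $w=4u\tau$, which lies between $k^{-1/4}/C$ and $Ck^{-1/4}$. Convolve the empirical measure of the positions with the product Fejér kernel of order $\lceil1/w\rceil$. This kernel is nonnegative, has Fourier coefficients in $[0,1]$, and gives mass at least $c$ to the disc of radius $w$. By Parseval's identity, the smoothed density has $L^2$ norm at most $Ck^{1/20}\sqrt{\log k}$.

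The $w$-neighbourhood of a shell $\{z:|\operatorname{dist}(z,x)-r|\le w\}$ has area at most $cw$. By Cauchy–Schwarz, the fraction of particles in the shell is at most

$$Ck^{1/20}\sqrt{w\log k}\le C\varepsilon .$$

During $\tau$ steps, all pair distances and neighbourhood radii change by at most $2u\tau$. A particle that enters or leaves $\mathcal N_i$ must therefore start in such a shell around $x_i$. Hence the rows of $A(s+1)-A(t+1)$ have $\ell^1$ norm at most $C\varepsilon$ whenever $0\le t\le s\le\min(t+\tau,t_*)$.

**Step 6: cancellation.** Take a block of times $t,\dots,t+\tau-1\le t_*$. Let $\bar A=A(t+1)$ and let $Y$ be the sum of $y(s)$ over the block. Modulo constant vectors, (6) becomes

$$y(s+1)=\bar Ay(s)+\xi(s)+O(\delta\varepsilon).$$

Summing over the block and using (E3),

$$\operatorname{osc}(Y-\bar AY)\le C(\delta+\delta\sqrt\tau+\tau\delta\varepsilon)\le C\tau\delta\varepsilon .$$

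Modulo constants, $Y=\sum_{n\ge0}\bar A^n(Y-\bar AY)$. Since $Y_1=0$, (4) gives

$$\|Y\|_\infty\le C\tau\delta\varepsilon. \tag{8}$$

Now let $|q|\le Q_0$. In (5), Taylor expansion gives

$$\frac{d_q(s)}{\Pi_q(t,s)}=\frac1N\sum_jb_j(s)y_j(s)+O(u\delta^2),\qquad b_j(s)=\frac{e^{2\pi\mathrm i\,q\cdot x_j(s+1)}\lambda_q'(\varphi_1(s))}{\Pi_q(t,s)} .$$

Here $|b_j|\le Cu$. By (7) and $u\le\delta$, each $b_j$ changes by at most $Cu\delta$ per step.

Split the sum in (5) into blocks of length $\tau$. By (8), each full block contributes at most $Cu\tau\delta(\varepsilon+\tau\delta)\le Cu\tau\delta\varepsilon$ to the sum of the $d_q/\Pi_q$. A remainder contributes at most $Cu\tau\delta$. The total is at most $C\delta\varepsilon/u\le Ck^{-1/50}$.

Iterating (5) again gives $|f_q(t_*+2)|\le Ck^{-1/50}$. By Step 2, $x(t_*+2)$ is even, which closes the induction.

Thus (7) holds up to time $T$ on the good event. The theorem follows from (2) and (3), because $g(C\delta)\le k^{-2/5}$ for large $k$. $\square$

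### 4.3 Low noise at fixed $k$

Finally, we keep $k$ fixed and let $\eta\to0$. Let $U_0,U_1,\dots$ be independent and uniform on $[-\frac12,\frac12]$, and put

$$G_k=\mathbf H\Big(U_0-U_1+\frac1k\sum_{j=1}^kU_j\Big).$$

Part (b) below uses the observation of Aldana et al. [17] that high speed turns the Vicsek model into a randomly rewired network. We prove the form of it that we need.

**Theorem 4.**

- *(a) Let $\eta\to0$ with $k$ fixed and all other parameters arbitrary. If the local order $|k^{-1}\sum_{j\in\mathcal N_I(t)}e^{\mathrm i\theta_j(t)}|$ tends to 1 in probability, then $\liminf\mathcal T\ge G_k$. For fragmented flocks, $\mathcal T\to G_k$.*
- *(b) For every $N\ge k$ there is a number $G_{N,k}$ such that, for fixed $L$ and any initial state,*
$$\lim_{\eta\to0}\ \limsup_{v\to\infty}\ \limsup_{T\to\infty}|\mathcal T-G_{N,k}|=0 .$$
*It satisfies $G_k\le G_{N,k}\le\frac12\log(\pi e/3)$, and $G_{k,k}=G_k$.*
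- *(c) In bits, $0.655<G_6<0.692$ and $\liminf_{N\to\infty}G_{N,6}>0.718$.*

The upper bound in (b) is $0.7546\ldots$ bits. The Gaussian estimate of [4] is thus a rigorous ceiling for fast flocks.

*Proof.* (a) With probability tending to 1, the angles $\varphi_j(t-1)$, $j\in\mathcal N_I(t)$, lie within $o(1)$ of one another. On this event the derivatives $\gamma_j$ equal $1/k+o(1)$, uniformly in the noise. So

$$X=X_0+\frac1k\sum_{j\in\mathcal N_I(t)}\omega_j(t-1)-\omega_I(t-1)+o(\eta),$$

where $X_0$ is determined by $t$, $I$ and $\mathcal F_{t-1}$. By Lemma 2, the conditional entropy of the turn is $\log\eta+G_k+o(1)$. Off this event it is at least $\log\eta$. In a fragmented flock the event always holds and $X_0=0$, so no conditioning is needed.

(b) We reduce to a network model, show that its headings align, and then linearise.

*Reduction.* Fix $\eta$ and $n$, and condition on $\mathcal F_t$. As $v\to\infty$, the variables $\omega(s)$ and $x(s+2)$, $t\le s\le t+n$, converge jointly in law to independent uniform variables.

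To see this, take a joint characteristic function involving a nonzero position frequency, and condition on $\mathcal F_s$ for the last $s$ at which one occurs. This produces a factor

$$\eta^{-1}\int_{-\eta/2}^{\eta/2}\exp\big(\mathrm il\omega+2\pi\mathrm i(v/L)\,q\cdot e(\phi+\omega)\big)\,d\omega,\qquad q\ne0.$$

By stationary phase, it tends to zero uniformly in $\phi$.

The later headings are functions of these variables, $\varphi(t)$ and $A(t+1)$. They are almost everywhere continuous, since ties and zero resultants have probability zero. By compactness, their law approaches that of the *network model*, uniformly in the state at time $t$. In this model each $A(s)$ is drawn afresh from independent uniform positions.

*Alignment.* In the network model, let $D$ be the smaller of $\pi$ and the length of the shortest arc containing all headings. One step increases $D$ by at most $\eta$. From here on, constants depend on $N$ and $k$.

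Consider the graph in which particles $1,\dots,k$ form a closed group and each $j>k$ has neighbourhood $\{j-k+1,\dots,j\}$. It has positive probability, because it arises from all configurations near that of closely spaced collinear points with coordinates proportional to $2^j$. Suppose it is drawn $n_0=1+Nn_1$ times in succession, where $2^{n_1}\ge4\cdot3^N$.

After the first step, the first $k$ particles stay within $O(\eta)$ of their initial consensus $\phi$. All particles stay within $D+O(\eta)$ of $\phi$.

Suppose that from some step on, particles $1,\dots,j-1$ stay within $b\le\pi/3$ of $\phi$. The other neighbours of $j$ then have a resultant of length at least 1, directed within $b$ of $\phi$. Adding a unit vector turns this resultant by at most half the angle between the two. So the distance $d$ of $\theta_j$ from $\phi$ satisfies

$$d'\le b+\frac{d+b}2+\frac\eta2 .$$

After $n_1$ further steps it stays below $3b+2^{-n_1}D+O(\eta)$. By induction on $j$, all headings end within $D/4+O(\eta)$ of $\phi$.

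Each block of $n_0$ steps therefore gives $D'\le\kappa D+O(\eta)$. Here $\kappa\in\{\frac12,1\}$ is independent of $D$ and equals $\frac12$ with fixed positive probability. By Minkowski's inequality, $\mathbb ED^2=O(\eta^2)$ after $O(\log(1/\eta))$ steps, from any start.

*Linearisation.* Write $A_{i\cdot}$ for a row of $A$. For a fixed row vector $w$ with zero sum, exchangeability gives

$$\mathbb E\|wA\|_2^2=\big(k^{-1}-\mathbb E\langle A_{1\cdot},A_{2\cdot}\rangle\big)\|w\|_2^2\le k^{-1}\|w\|_2^2. \tag{9}$$

Modulo constant vectors, the relative headings $z_j=[\theta_j-\theta_1]$ obey

$$z(s+1)=A(s)z(s)+\omega(s)+O\big((D+\eta)^2\big).$$

Also $\varphi_1-\theta_1=(Az)_1+O(D^2)$. Each error is independent of the later matrices, so by (9) its effect decays geometrically in mean. After $O(\log(1/\eta))$ further steps, $X/\eta$ can thus be coupled, with mean error $O(\eta)$, to

$$X_\infty=\sum_{r\ge0}w_r\cdot U^{(r)},\qquad w_0=(A_0-\mathrm{Id})_{1\cdot},\qquad w_r=w_{r-1}A_r .$$

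The $A_r$ are independent network matrices, and the $U^{(r)}$ are independent and uniform on $[-\frac12,\frac12]^N$.

Define $G_{N,k}=\mathbf H(U_0+X_\infty)$. The reduction is uniform in the state, and the initial steps carry vanishing weight as $T\to\infty$. Lemma 2 therefore gives the stated limit. Reducing $\eta(U_0+X_\infty)$ modulo $2\pi$ changes its entropy by at most that of the winding number, which is at most $g(O(\eta))$.

Conditioning on the matrices and on $U^{(r)}$ for $r\ge1$ gives $G_{N,k}\ge G_k$. Equality holds for $N=k$, since then $w_1=0$. As $\|w_0\|_2^2=1-1/k$, (9) gives $\sum_r\mathbb E\|w_r\|_2^2\le1$. So $U_0+X_\infty$ has variance at most $1/6$, and the Gaussian maximum-entropy bound gives $G_{N,k}\le\frac12\log(\pi e/3)$.

(c) The variable defining $G_6$ has variance $11/72$. Hence $G_6\le\frac12\log(11\pi e/36)$, which is below 0.692 bits.

For the lower bounds we use the entropy power inequality, $e^{2\mathbf H(Y+Y')}\ge e^{2\mathbf H(Y)}+e^{2\mathbf H(Y')}$ for independent $Y,Y'$. By Lemma 1, $\mathbf H(U_0+\alpha U_1)=\alpha/2$ for $0<\alpha\le1$. Group the terms as $U_0-\frac56U_1$, two pairs with weights $\frac16$, and one remaining term. This gives

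$$e^{2G_6}\ge e^{5/6}+\frac{2e+1}{36}>2.4797,$$

so $G_6$ exceeds 0.655 bits.

As $N\to\infty$, the neighbourhood radii of finitely many given particles tend to zero in probability, so their neighbourhoods become disjoint. For each fixed $r\ge1$, with probability tending to 1, the nonzero entries of $w_r$ then come in blocks of six equal values, and $\|w_r\|_2^2=\frac56\,6^{-r}$. Pairing equal entries adds at least $\frac e2\|w_r\|_2^2$ to the conditional entropy power. Summing over $r$,

$$\liminf_{N\to\infty}e^{2G_{N,6}}>2.4797+\frac e{12}>2.7062,$$

which corresponds to more than 0.718 bits. $\square$

## 5 Conclusion

The baseline proposed in [6] is the curve $B(\eta)$. Its plateau has height $1/(2\ln2)$ bits and ends at exactly $\eta=\pi$. For large $k$, no state of the flock falls appreciably below it, and both ordered and disordered flocks attain it. In those flocks the MI is asymptotically $\log(2\pi/\eta)-B(\eta)$, which is also an upper bound for every flock. At $k=6$ the low-noise limit depends on the flock, so 0.72 bits is an approximate value there.

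Some questions remain open. At the simulated parameters $N=1000$, $k=6$, $v\le2$, we have proved lower bounds on the GTE but no matching upper bound. Theorem 3 covers very long but finite windows, and we have not determined the steady state at fixed speed. We have also not treated the short-window statistics of [6]. By (2), what is needed for the upper bound is control of how far the local consensus turns when fragments collide.
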